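\documentclass[12pt,reqno]{amsart}
\usepackage{amsfonts,amssymb,amsmath}
\usepackage[T1]{fontenc}
\usepackage{enumitem}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}
\usepackage[left=1in,right=1in,top=1.1in,bottom=1.1in]{geometry}

\newcommand{\dd}{\mathrm{d}}
\newcommand{\ddi}{\mathrm{d}^\diamond}
\newcommand{\sko}{\delta^\diamond}
\newcommand{\bd}{\mathbf{D}}
\newcommand{\bp}{\mathbf{P}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ce}{\mathcal{E}}
\newcommand{\ch}{\mathcal{H}}
\newcommand{\ci}{\mathcal{I}}
\newcommand{\cn}{\mathcal{N}}
\newcommand{\ct}{\mathcal{T}}
\newcommand{\ep}{\varepsilon}
\newcommand{\ga}{\gamma}
\newcommand{\si}{\sigma}
\newcommand{\var}{\text{\rm-var}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Dom}{Dom}

\newtheorem{theorem}{Theorem}[section]
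\newtheorem{definition}[theorem]{Definition}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Skorohod and Stratonovich integrals for $\rho<2$]
{Skorohod and Stratonovich integrals \\ for controlled processes: the full range $\rho<2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $x$ be a continuous Gaussian process whose covariance has finite two-dimensional $\rho$-variation. Song and Tindel computed the difference between the rough and the Skorohod integrals of a process $y$ controlled by $x$ when $\rho<3/2$. We prove the conversion formula for all $\rho<2$, with no other condition on the covariance, and we show that this range cannot be enlarged. In the space $\D^{-1,2}$ the formula requires no Malliavin regularity of $y$. It holds almost surely when $y_t$ is bounded in a Sobolev space $\D^{m,2}$ of explicit order. To apply it to rough differential equations, we remove the complementary Young regularity assumption from the theorem of Cass, Litterer and Lyons on moments of the Jacobian.
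\end{abstract}

\maketitle

{
\hypersetup{linkcolor=black}
\tableofcontents
}

\section{Introduction}

Section~\ref{sec:background} reviews the known conversion formulas and the assumptions they need. Section~\ref{sec:main-result} describes our results, the ideas behind them and what they leave open. Notation is fixed in Section~\ref{sec:notation}.

\subsection{Background}\label{sec:background}

Let $x=(x^1,\dots,x^d)$ be a continuous centered Gaussian process with i.i.d.\ components and covariance $R$, and put $R_t=R(t,t)$. If $R$ has finite 2d $\rho$-variation for some $\rho<2$, then $x$ has a canonical lift to a geometric $p$-rough path $\bx$ for every $p>2\rho$, see \cite{fv10}. For fractional Brownian motion this means $H>1/4$. Two integrals against $x$ are then available. The rough (Stratonovich) integral $\int y\,\dd\bx$ obeys the chain rule, while the Skorohod integral $\int y\,\ddi x$ is centered and is better suited to the computation of moments. Their difference has been identified in the following situations.

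\begin{enumerate}[wide, labelindent=0pt, label=\textit{(\roman*)}]
\setlength\itemsep{.08in}
\item For $y=\nabla f(x)$ the difference is $\frac12\int\Delta f(x_r)\,\dd R_r$, by Hu, Jolis and Tindel \cite{HJT}. Liu \cite{Liu} treats integrands of this type under variation assumptions on $R$ and on its diagonal. For such integrands very rough noises are allowed, with a suitably extended notion of Skorohod integral.

\item Cass and Lim \cite{CL} consider the solution of a rough differential equation. They assume $\rho<3/2$ and
\begin{equation}\label{eq:extra}
\|R(t,\cdot)-R(s,\cdot)\|_{\rho\var}^\rho\le C|t-s|.
\end{equation}
In \cite{CL2} they reach $\rho<2$ for Volterra processes whose kernel satisfies pointwise bounds. They also need \emph{complementary Young regularity}: the Cameron--Martin paths must have finite $q$-variation with $1/p+1/q>1$.

\item Song and Tindel \cite{ST} consider a process $y$ which is controlled by $x$ to second order, with Gubinelli derivative $y^x$. They assume $\rho<3/2$, condition \eqref{eq:extra}, and finite 2d $p$-variation of the Malliavin derivative $\bd y$. Their formula is
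\begin{multline}\label{eq:ST}
\int_0^\tau y_r\,\dd\bx_r=\int_0^\tau y_r\,\ddi x_r+\frac12\int_0^\tau\tr y^x_r\,\dd R_r\\
+\sum_{i=1}^d\int_{0<r_1<r_2<\tau}\big(\bd^i_{r_1}y^i_{r_2}-y^{x;ii}_{r_2}\big)\,\dd R(r_1,r_2),
\end{multline}
and they raise the question of its extension to $3\le p<4$. Ohashi and Russo \cite{OR} obtain a related decomposition of the rough integral, for H\"older exponents above $1/3$ and covariances with a prescribed singularity on the diagonal.
\end{enumerate}

The restriction $\rho<3/2$ comes from Young's condition $\frac1{2\rho}+\frac1\rho>1$. Beyond it, neither correction term in \eqref{eq:ST} is a Young integral in general, and Young's inequality no longer shows that $y$ belongs to the Hilbert space $\ch^d$ of Wiener integrands. Complementary Young regularity may fail as well (Remark~\ref{rmk:CYR}). That property is assumed in the results on moments of the Jacobian \cite{CLL,FR} and on Malliavin differentiability \cite{In} which underlie the applications to differential equations.

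\subsection{Main result and strategy}\label{sec:main-result}

Our only assumption on $R$ is finite 2d $\rho$-variation for some $\rho<2$. Fix $p\in(2\rho,4)$, put $N=\lfloor p\rfloor$, and let $y$ be controlled to the order needed to define its rough integral. We discretize the last term of \eqref{eq:ST} in the variable $r_2$, as in \cite{CL2}, and set
\begin{equation}\label{eq:trace-intro}
\ct_\tau(y)=\lim_{|\pi|\to0}\sum_k\sum_{i=1}^d\big\langle \bd^iy^i_{t_k}-y^{x;ii}_{t_k}\1_{[0,t_k]},\,\1_{[t_k,t_{k+1}]}\big\rangle_\ch ,
\end{equation}
where $\pi=\{t_k\}$ is a partition of $[0,\tau]$. We prove that this limit exists and that
\begin{equation}\label{eq:main}
\int_0^\tau y_r\,\dd\bx_r=\int_0^\tau y_r\,\ddi x_r+\frac12\int_0^\tau\tr y^x_r\,\dd R_r+\ct_\tau(y).
\end{equation}
More precisely, we obtain the following.
\begin{enumerate}[wide, labelindent=0pt, label=\textit{(\alph*)}]
\setlength\itemsep{.08in}
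\item If the controlled norm of $y$ has a moment of order greater than $2$, then \eqref{eq:main} holds in $\D^{-1,2}$, and $y$ is Skorohod integrable exactly when $\ct_\tau(y)\in L^2(\Omega)$. If in addition $y_t$ is bounded in $\D^{m,2}$ for some $m\ge\frac{N+1}{N+1-p}$, then $y$ is Skorohod integrable and \eqref{eq:main} holds almost surely. No adaptedness and no time regularity of $\bd y$ are required. This is Theorem~\ref{thm}, whose third part covers the setting of \cite{ST}.

\item Let $Y$ solve $\dd Y=\si(Y)\,\dd\bx$ with $\si\in C_b^\infty$. Then the almost sure formula holds for $y=f(Y)$ for every $\rho<2$, and $\ct_\tau(y)$ is the $L^2$ limit of the double Riemann sums of the last integral in \eqref{eq:ST} (Theorem~\ref{thm:rde}). No Volterra structure and no complementary Young regularity are used.

\item The threshold $\rho=2$ is sharp, and the topology of $\D^{-1,2}$ in (a) cannot be replaced by convergence in probability (Proposition~\ref{prop:sharp}).
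\end{enumerate}

As in \cite{CL,HJT,ST}, we compare discrete versions of the two integrals. The first step shows that the rough integral is approximated, at a polynomial rate, by left-point sums plus the mean of the second order term. It uses the discrete sewing method for weighted sums of Liu and Tindel \cite{LT}. Closely related sums in the second and third chaos are estimated by Liu, Selk and Tindel \cite{LST} in their study of the trapezoid rule.

Three further arguments take the place of Young's inequality. First, the approximation above, applied to $x$ together with an independent copy, shows that the step approximations $y^\pi$ converge in $\ch^d$ at a polynomial rate. We borrow from Inahama \cite{In} the idea of computing Hilbert norms with an independent copy. Second, this rate can be interpolated against a crude bound in $\D^{m,2}(\ch^d)$, which gives convergence in $\D^{1,2}(\ch^d)$. Third, when $x$ is shifted by a Cameron--Martin path, the iterated integrals which are linear in the shift can also be bounded with an independent copy. The remaining ones then follow by sewing, and the isoperimetric argument of \cite{CLL} applies.

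Two questions are left open. We do not claim that the order $m$ in (a) is optimal. Moreover, our correction terms are probabilistic limits along deterministic partitions. Whether the double integral is a pathwise Young--Stieltjes integral when $\rho\ge3/2$, as asked in \cite{CL2}, is not decided here.

\subsection{Notation}\label{sec:notation}

Partitions $\pi=\{0=t_0<\dots<t_n=\tau\}$ are deterministic, with cells $I_k=[t_k,t_{k+1}]$ and mesh $|\pi|$. For a path $g$ and a two-parameter function $Z$ we set $\delta g_{st}=g_t-g_s$ and $\delta Z_{sut}=Z_{st}-Z_{su}-Z_{ut}$. We abbreviate $Z_{t_kt_{k+1}}$ to $Z_k$; in particular $\delta R_k=R_{t_{k+1}}-R_{t_k}$. For $s,t\in\pi$, the symbol $\sum_{[s,t]}$ denotes a sum over the indices $k$ with $s\le t_k<t$. The step approximation of a path $y$ is $y^\pi=\sum_ky_{t_k}\1_{[t_k,t_{k+1})}$. We write $\|Z\|_{\ga\var;I}^\ga$ for the supremum of $\sum_k|Z_k|^\ga$ over the partitions of $I$, and $\|g\|_{\ga\var;I}=\|\delta g\|_{\ga\var;I}$.

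The norm of $L^q(\Omega)$ is $\|\cdot\|_q$. The letter $C$ denotes a constant which does not depend on partitions. The letter $K$ denotes a nonnegative random variable which may depend on the partitions involved, but \emph{all of whose moments are bounded uniformly in them}. Both may change between occurrences.

\section{Preliminary material}

We first recall the results from rough paths theory, Young integration and Malliavin calculus that we use. The estimates on discrete sums are proved in Section~\ref{sec:discrete}.

\subsection{Rough path above $x$}

For a function $f$ on a rectangle $Q$, let $f(I\times J)$ be its rectangular increment over $I\times J$. Its 2d $\ga$-variation is
\[
V_\ga(f;Q)=\sup\Big(\sum_{k,l}|f(I_k\times J_l)|^\ga\Big)^{1/\ga},
\]
where the supremum runs over the grids $\{I_k\times J_l\}$ of $Q$. A \emph{2d control} is a continuous nonnegative function of rectangles which vanishes on degenerate ones and is superadditive. By \cite[Theorem 1]{fv11}, if $f$ is continuous, $V_\ga(f;Q)<\infty$ and $\ga'>\ga$, then there is a 2d control $\omega$ with
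\begin{equation}\label{eq:fv11}
V_{\ga'}(f;Q')^{\ga'}\le\omega(Q')\quad\text{for }Q'\subset Q,\qquad \omega(Q)\le C_{\ga,\ga'}V_\ga(f;Q)^{\ga'}.
\end{equation}

\begin{hypothesis}\label{hyp}
The process $x=(x^1,\dots,x^d)$ on $[0,T]$ is continuous, centered and Gaussian, with i.i.d.\ components and $x_0=0$. Its covariance $R(s,t)=\E[x^1_sx^1_t]$ satisfies $V_\rho(R;[0,T]^2)<\infty$ for some $\rho\in[1,2)$.
\end{hypothesis}

The $\sigma$-algebra is the one generated by $x$. We fix $p\in(2\rho,4)$ and set
\[
N=\lfloor p\rfloor\in\{2,3\},\qquad \theta=\frac12\Big(\frac{N+1}p-1\Big),\qquad \kappa=\frac1\rho-\frac12 .
\]
Observe that $0<\theta<\min(\kappa,1/p)$ and $\frac{N+1}p-\theta>1$.

\begin{remark}[Normalization]\label{rmk:clock}
Increase $\rho$ slightly, keeping $2\rho<p$. By \eqref{eq:fv11} there is a 2d control $\omega$ with $V_\rho(R;Q)^\rho\le\omega(Q)$ for all $Q$. A multiple of $t\mapsto t+\omega([0,t]\times[0,T])$ is a homeomorphism of $[0,T]$ onto $[0,1]$. Theorems~\ref{thm} and~\ref{thm:rde} are invariant under such a change of time. We may therefore assume in all proofs that
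\[
T=1,\qquad V_\rho(R;Q)^\rho\le\omega(Q),\qquad \omega([s,t]\times[0,1])\le C(t-s).
\]
In particular
\begin{equation}\label{eq:R-holder}
|R(I\times J)|\le C(|I|\wedge|J|)^{1/\rho},\qquad |R_t-R_s|\le C|t-s|^{1/\rho}.
\end{equation}
Moreover, if the cells $I_k$ partition $[s,t]$ and have length at most $\ep$, then for $\ga\ge\rho$
\begin{equation}\label{eq:sum-V}
\sum_{k,l}V_\rho(R;I_k\times I_l)^\ga\le C\ep^{\ga/\rho-1}(t-s).
\end{equation}
\end{remark}

For a rough path $\bx=(\bx^1,\bx^2,\bx^3)$ we write $\|\bx\|_{1/p}=\max_{j\le3}\sup_{s<t}|\bx^j_{st}|^{1/j}/(t-s)^{1/p}$. The next statement is contained in \cite[Theorems 15.33 and 15.42]{FV-bk}.

\begin{proposition}\label{prop:lift}
Let $\bar x$ be the linear interpolation of $x$ along a partition of $[0,1]$, and let $\bar\bx$ consist of its first three iterated integrals. As the mesh tends to $0$, $\bar\bx$ converges in $p$-variation, in every $L^q(\Omega)$, to a geometric rough path $\bx$ which does not depend on the partitions. Under the normalization of Remark~\ref{rmk:clock} we have $\|\bx\|_{1/p}+\|\bar\bx\|_{1/p}\le K$.
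\end{proposition}

Recall Chen's relation $\delta\bx^j_{sut}=\sum_{0<i<j}\bx^i_{su}\otimes\bx^{j-i}_{ut}$, and that $\E[\bx^2_{st}]=\frac12R([s,t]^2)\,\mathrm{Id}$. Below, $y_t$, $y^x_t$ and $y^{xx}_t$ are linear forms on $\R^d$, $(\R^d)^{\otimes2}$ and $(\R^d)^{\otimes3}$. Applying a form to a tensor of lower order means filling its first slots. We write $y^{x;ii}=y^x(e_i\otimes e_i)$ and $\tr y^x=\sum_iy^{x;ii}$.

\begin{definition}\label{def:controlled}
A continuous process $(y,y^x,y^{xx})$, with $y^{xx}=0$ if $N=2$, is \emph{controlled} by $x$ if the remainders
\[
r^0_{st}=\delta y_{st}-y^x_s\bx^1_{st}-y^{xx}_s\bx^2_{st},\qquad
r^1_{st}=\delta y^x_{st}-y^{xx}_s\bx^1_{st},\qquad r^2_{st}=\delta y^{xx}_{st}
\]
satisfy, almost surely,
\[
\|y\|_{\bx}:=\sup_t\big(|y_t|+|y^x_t|+|y^{xx}_t|\big)+\sum_{j=0}^{N-1}\|r^j\|_{\frac p{N-j}\var}<\infty .
\]
\end{definition}

For such a process, the rough integral $\int_s^ty\,\dd\bx$ is the pathwise limit of $\sum_k\Xi_k$ along partitions of $[s,t]$ (see \cite{FH,Gu}), where
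\begin{equation}\label{eq:germ}
\Xi_{st}=y_s\bx^1_{st}+y^x_s\bx^2_{st}+y^{xx}_s\bx^3_{st},\qquad\text{so that}\qquad
\delta\Xi_{sut}=-\sum_{j=0}^{N-1}r^j_{su}\bx^{j+1}_{ut}.
\end{equation}

\subsection{Young integrals in the plane}

If $Q=I\times J$ has lower left corner $(s,u)$, set
\[
[f]_{\ga;Q}=|f(s,u)|+\|f(\cdot,u)\|_{\ga\var;I}+\|f(s,\cdot)\|_{\ga\var;J}+V_\ga(f;Q).
\]
Then $[f]_{\ga;Q'}\le C[f]_{\ga;Q}$ for $Q'\subset Q$. We use the Young--Towghi theorem \cite{Tow02}, see also \cite[Appendix]{fv11}.

\begin{theorem}\label{thm:young}
Let $1/\ga+1/\ga'>1$. Every Riemann sum of $f$ against $g$ over a grid of $Q$ is bounded by $C[f]_{\ga;Q}V_{\ga'}(g;Q)$. If both factors are finite and $f,g$ are continuous, these sums converge to a limit $\int_Qf\,\dd g$ as the mesh tends to $0$.
\end{theorem}

\begin{lemma}\label{lem:iterated}
Let $f,g$ be continuous on $Q$, let $\rho<2$, and put $\Phi(v,v')=\int_{[s,v]\times[u,v']}f\,\dd g$. Then $|\int_Q\Phi\,\dd g|\le C[f]_{\rho;Q}V_\rho(g;Q)^2$.
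\end{lemma}

\begin{proof}
Take $\ga\in(\rho,2)$. For $Q'\subset Q$, Theorem~\ref{thm:young} gives $|\Phi(Q')|\le C[f]_{\rho;Q}V_\ga(g;Q')$. Sum the $\ga$-th powers over a grid and use \eqref{eq:fv11}. Since $\Phi$ vanishes on the lower and left sides of $Q$, we get $[\Phi]_{\ga;Q}\le C[f]_{\rho;Q}V_\rho(g;Q)$. A second application of Theorem~\ref{thm:young} ends the proof.
\end{proof}

\subsection{The Hilbert space of $x$ and Malliavin calculus}\label{sec:malliavin}

Let $\ch$ be the completion of the step functions for the inner product $\langle\1_{[0,s]},\1_{[0,t]}\rangle_\ch=R(s,t)$. For $\varphi\in\ch^d$ we denote the Wiener integral by $x(\varphi)=\sum_ix^i(\varphi^i)$. By \cite[Proposition 17]{fv10}, the Cameron--Martin path $h_t=\E[x(\varphi)x_t]$ satisfies
\begin{equation}\label{eq:CM}
\|h\|_{\rho\var;[s,t]}\le C\|\varphi\|_{\ch^d}V_\rho(R;[s,t]^2)^{1/2}\le C\|\varphi\|_{\ch^d}(t-s)^{1/(2\rho)}.
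\end{equation}

We refer to \cite{Nu06} for the derivative $\bd=(\bd^1,\dots,\bd^d)$, the divergence $\sko$ and the spaces $\D^{m,2}(E)$, where $E$ is a Hilbert space. If $u_n$ denotes the projection of $u$ on the $n$-th chaos, then $\|u\|_{m,2}^2$ is equivalent to $\sum_n(1+n)^m\E\|u_n\|_E^2$. H\"older's inequality thus gives
\begin{equation}\label{eq:interpolation}
\|u\|_{1,2}\le C\|u\|_{0,2}^{1-1/m}\|u\|_{m,2}^{1/m}.
\end{equation}
The operator $\sko$ is continuous from $\D^{1,2}(\ch^d)$ to $L^2(\Omega)$.

Let $\D^{-1,2}\supset L^2(\Omega)$ be the dual of $\D^{1,2}$. For any $u\in L^2(\Omega;\ch^d)$, the functional $\zeta\mapsto\E\langle u,\bd\zeta\rangle_{\ch^d}$ defines $\sko(u)\in\D^{-1,2}$, continuously in $u$. By definition, $u\in\Dom\sko$ if and only if $\sko(u)\in L^2(\Omega)$. Similarly, for $U\in L^2(\Omega)$ and $\varphi\in\ch$, we define $\langle\bd^iU,\varphi\rangle_\ch\in\D^{-1,2}$ as the functional $\zeta\mapsto\E[U\sko(\zeta\varphi e_i)]$. This is the usual directional derivative when $U\in\D^{1,2}$. The identity
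\begin{equation}\label{eq:ibp}
\sko(U\varphi e_i)=U\,x^i(\varphi)-\langle\bd^iU,\varphi\rangle_\ch
\end{equation}
holds almost surely for $U\in\D^{1,2}$. Applying it to the test variable $\zeta$, we see that it holds in $\D^{-1,2}$ for every $U\in L^q(\Omega)$ with $q>2$.

\subsection{Discrete rough paths techniques}\label{sec:discrete}

We use Young's sewing argument in the following discrete form (see e.g.\ \cite[Section 2.1]{LST}).

\begin{lemma}\label{lem:sewing}
Let $w$ be nonnegative and superadditive, and let $\mu>1$. If $|\delta Z_{sut}|\le Mw(s,t)^\mu$ for all $s<u<t$ in $\pi$, then $|Z_{st}-\sum_{[s,t]}Z_k|\le C_\mu Mw(s,t)^\mu$ for all $s<t$ in $\pi$.
\end{lemma}

Our partitions are not uniform, so we need Kolmogorov's criterion on an arbitrary finite set.

\begin{lemma}\label{lem:kolmogorov}
Let $0<\alpha<\alpha'$ and $\lambda>0$. Suppose that, for points of $\pi$, we have $\|Z_{st}\|_q\le C_q\lambda(t-s)^{\alpha'}$ for every $q$, and $|\delta Z_{sut}|\le K\lambda(t-s)^\alpha$. Then $|Z_{st}|\le K\lambda(t-s)^\alpha$ for all $s<t$ in $\pi$.
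\end{lemma}

\begin{proof}
Let $\pi_n$ consist of the first and the last point of $\pi$ in each interval $[j2^{-n},(j+1)2^{-n})$. Then $\pi_n\subset\pi_{n+1}$ and $\#\pi_n\le2^{n+2}$. Let $M_n$ be the maximum of $|Z_{uv}|$ over $u<v$ in $\pi_n$ with $v-u\le2^{1-n}$. We have $\|M_n\|_q\le C_q\lambda4^{n/q}2^{-n\alpha'}$. Taking $q$ large gives $\sum_n2^{n\alpha}M_n\le K\lambda$.

Given $s<t$ in $\pi$, choose $m$ with $2^{-m}<t-s\le2^{1-m}$. For $n\ge m$, let $u_n$ be the last point of $\pi$ in the dyadic interval of order $n$ containing $s$, and let $v_n$ be the first point of $\pi$ in the one containing $t$. Then
\[
s\le\dots\le u_{m+1}\le u_m<v_m\le v_{m+1}\le\dots\le t,
\]
and $(u_n,v_n)=(s,t)$ for large $n$. Split $[s,t]$ at $u_m$ and $v_m$, then $[s,u_n]$ at $u_{n+1}$ and $[v_n,t]$ at $v_{n+1}$ for each $n\ge m$. Each splitting produces one term $\delta Z$. Hence
\[
|Z_{st}|\le C\sum_{n\ge m}\big(M_n+K\lambda2^{-n\alpha}\big)\le K\lambda2^{-m\alpha}.\qedhere
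\]
\end{proof}

We now introduce the unweighted sums that govern all discretization errors. For $s<t$ in $\pi$, set
\[
F_{st}=\sum_{[s,t]}\big(\bx^2_k-\E[\bx^2_k]\big),\qquad
G_{st}=\sum_{[s,t]}\big(\bx^3_k+\bx^1_{st_k}\otimes F_k\big),\qquad
\tilde G_{st}=\sum_{[s,t]}F_k\otimes\bx^1_{t_{k+1}t}.
\]
Given a refinement $\pi'=\{u_j\}$ of $\pi$, set also
\[
L_{st}=\sum_{s\le u_j<t}\bx^1_{su_j}\,(R_{u_{j+1}}-R_{u_j})\quad(s,t\in\pi'),\qquad
\Lambda_{st}=\sum_{[s,t]}L_{t_kt_{k+1}}\quad(s,t\in\pi).
\]
Then $\delta F=0$, $\delta\Lambda=0$, and
\begin{equation}\label{eq:chen}
\delta G_{sut}=\bx^1_{su}\otimes F_{ut},\qquad
\delta\tilde G_{sut}=F_{su}\otimes\bx^1_{ut},\qquad
\delta L_{sut}=\bx^1_{su}\,(R_t-R_u).
\end{equation}
Bounds on $F$ appear in \cite{LT,ST}, and sums like $G$ are studied in \cite{LST}. We prove the precise form that we need.

\begin{proposition}\label{prop:sums}
Let $\eta\in\{0,\theta\}$. For all $s<t$ in $\pi$,
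\[
|F_{st}|\le K|\pi|^\eta(t-s)^{\frac2p-\eta},\qquad
|G_{st}|+|\tilde G_{st}|+|\Lambda_{st}|\le K|\pi|^\eta(t-s)^{\frac3p-\eta}.
\]
Moreover $|L_{st}|\le K(t-s)^{3/p}$ for all $s<t$ in $\pi'$.
\end{proposition}

\begin{proof}
\textbf{Step 1:} Reduction to second moments. Put $\ell=t-s$ and $\ep=|\pi|\wedge\ell$. We shall prove
\begin{equation}\label{eq:L2}
\begin{gathered}
\|F_{st}\|_2\le C(\ep/\ell)^\kappa\ell^{\frac1\rho},\qquad \|L_{st}\|_2\le C\ell^{\frac3{2\rho}},\\
\|G_{st}\|_2+\|\tilde G_{st}\|_2+\|\Lambda_{st}\|_2\le C(\ep/\ell)^\kappa\ell^{\frac3{2\rho}}.
\end{gathered}
\end{equation}
By hypercontractivity the same bounds then hold in every $L^q$. Since $(\ep/\ell)^\kappa\le(|\pi|/\ell)^\eta$ and $p>2\rho$, the proposition follows from Lemma~\ref{lem:kolmogorov}. We apply it first to $F$ and $\Lambda$, and then to $G$, $\tilde G$ and $L$ with the help of \eqref{eq:chen} and \eqref{eq:R-holder}.

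For $F$, $G$ and $\tilde G$, Proposition~\ref{prop:lift} allows us to replace $x$ by its linear interpolation $\bar x$ along a partition containing $\pi$, provided our bounds are uniform. Let $\bar R$ be the covariance of $\bar x$. Linear interpolation does not increase the 1d or 2d $\rho$-variation over sets with endpoints in $\pi$. Indeed, the sums which define these variations are convex in the subdivision points of one axis, as long as each point stays in a given interpolation cell. Linear interpolation also preserves H\"older bounds up to a constant, so $\bar R$ satisfies \eqref{eq:R-holder}.

\smallskip
\noindent\textbf{Step 2:} The highest chaos. By Wick's formula, the projection of $\int_A\dd\bar x^{i_1}_{v_1}\cdots\dd\bar x^{i_n}_{v_n}$ on the $n$-th chaos has second moment at most $n!\int_{A\times A}\prod_j\dd\bar R(v_j,v_j')$. Put $\Delta_k=\{t_k<v<w<t_{k+1}\}$. The sets $A$ which correspond to $F_{st}$, $G_{st}$ and $\tilde G_{st}$ are the unions over $k$ of
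\[
\Delta_k,\qquad\{(u,v,w):(v,w)\in\Delta_k,\ s<u<v\},\qquad\Delta_k\times[t_{k+1},t].
\]
In the last two cases we integrate out the variable which is not confined to $I_k$. In all three cases the bound becomes
\[
C\sum_{k,l}\int_{\Delta_k\times\Delta_l}f_{kl}(v,v')\,\dd\bar R(v,v')\,\dd\bar R(w,w'),
\]
where $f_{kl}(v,v')$ equals $1$, $\bar R([s,v]\times[s,v'])$ and $R([t_{k+1},t]\times[t_{l+1},t])$ respectively. The last two functions satisfy $[f_{kl}]_{\rho;I_k\times I_l}\le CV_\rho(R;[s,t]^2)\le C\ell^{1/\rho}$. Lemma~\ref{lem:iterated} and \eqref{eq:sum-V} with $\ga=2$ now give the bound $C\ep^{2\kappa}\ell$ for $F$, and $C\ep^{2\kappa}\ell^{1+1/\rho}$ for $G$ and $\tilde G$. These are the squares of the bounds in \eqref{eq:L2}. As $F_{st}$ belongs to the second chaos, its estimate is complete.

\smallskip
\noindent\textbf{Step 3:} The first chaos. By parity, only the first chaos components of $G$ and $\tilde G$ remain. Let $\|\varphi\|_{\ch^d}=1$, let $h_t=\E[x(\varphi)x_t]$, and let $\bar h$ be its linear interpolation. Expand $\E[x(\varphi)G_{st}]$ and $\E[x(\varphi)\tilde G_{st}]$ by Wick's formula. The pairings of $x(\varphi)$ with $\bx^1_{st_k}$ or $\bx^1_{t_{k+1}t}$ contribute nothing, because $F_k$ is centered. The other pairings give, for each $k$, a bounded number of terms $\int_{I_k}\psi(u)\,\dd\bar h^i_u$, where $\psi(u)$ is one of
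\begin{gather*}
\tfrac12\bar R([t_k,u]^2),\qquad \tfrac12\bar R([u,t_{k+1}]^2),\qquad \bar R([t_k,u]\times[u,t_{k+1}]),\\
\bar R(J\times[t_k,u]),\qquad \bar R(J\times[u,t_{k+1}]),
\end{gather*}
with $J=[s,t_k]$ or $J=[t_{k+1},t]$. Each $\psi$ vanishes at an endpoint of $I_k$, and is $1/\rho$-H\"older with constant $C$ by \eqref{eq:R-holder}. Since $2/\rho>1$, Young's inequality bounds each term by $C|I_k|^{1/\rho}\|h\|_{\rho\var;I_k}$. Now $|I_k|^{1/\rho}\le\ep^{2\kappa}|I_k|^{1-1/\rho}$, so H\"older's inequality and \eqref{eq:CM} give
\begin{equation}\label{eq:first-chaos}
\sum_{[s,t]}|I_k|^{1/\rho}\|h\|_{\rho\var;I_k}\le\ep^{2\kappa}\ell^{1-1/\rho}\|h\|_{\rho\var;[s,t]}\le C(\ep/\ell)^{2\kappa}\ell^{\frac3{2\rho}}.
\end{equation}
Taking the supremum over $\varphi$ proves \eqref{eq:L2} for $G$ and $\tilde G$.

Finally, $L$ and $\Lambda$ belong to the first chaos. The quantity $\E[x(\varphi)L_{st}]$ is a Riemann sum of $\int_s^t(h_r-h_s)\,\dd R_r$, hence is bounded by $C\ell^{1/\rho}\|h\|_{\rho\var;[s,t]}$ by Young's inequality. The estimate for $L$ follows from \eqref{eq:CM}, and the one for $\Lambda$ from \eqref{eq:first-chaos}.
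\end{proof}

We pass to weighted sums. For a controlled process $y$ and $s<t$ in $\pi$, define
\begin{equation}\label{eq:def-E}
\ce^\pi_{st}(y)=\int_s^ty\,\dd\bx-\sum_{[s,t]}\Big(y_{t_k}\bx^1_k+\frac12\tr y^x_{t_k}\,R(I_k\times I_k)\Big),\qquad
\ci^\pi=\sum_k\tr y^x_{t_k}\,\delta R_k .
\end{equation}

\begin{proposition}\label{prop:weighted}
Let $y$ be a controlled process.
\begin{enumerate}[label=\textit{(\roman*)}]
\item Suppose that $|r^j_{st}|\le Mw(s,t)^{(N-j)/p}$ for $j<N$, where $w$ is superadditive and $w(s,t)\ge t-s$. Both $M$ and $w$ may be random. Then for $\eta\in\{0,\theta\}$ and $s<t$ in $\pi$,
\[
\big|\ce^\pi_{st}(y)-y^x_sF_{st}-y^{xx}_sG_{st}\big|\le KM|\pi|^\eta w(s,t)^{\frac{N+1}p-\eta}.
\]
\item We have $|\ce^\pi_{0\tau}(y)|\le K\|y\|_\bx|\pi|^\theta$.
\item For $\pi\subset\pi'$ we have $|\ci^{\pi'}-\ci^\pi|\le K\|y\|_\bx|\pi|^\theta$.
\end{enumerate}
\end{proposition}

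\begin{proof}
(i) Put $\mu=\frac{N+1}p-\eta>1$. If $s<u<t$ lie in one cell, then \eqref{eq:germ} and $\eta<1/p$ give $|\delta\Xi_{sut}|\le KM|\pi|^\eta w(s,t)^\mu$. Applying Lemma~\ref{lem:sewing} to finer and finer partitions of $I_k$, we get
\[
\Big|\int_{I_k}y\,\dd\bx-\Xi_k\Big|\le KM|\pi|^\eta w(t_k,t_{k+1})^\mu .
\]
Let $\Theta_{st}=y^x_sF_{st}+y^{xx}_sG_{st}$. Then $\Xi_k=y_{t_k}\bx^1_k+\frac12\tr y^x_{t_k}R(I_k\times I_k)+\Theta_k$. By superadditivity, $\ce^\pi_{st}(y)-\sum_{[s,t]}\Theta_k$ therefore satisfies the required bound. Next, \eqref{eq:chen} gives
\[
\delta\Theta_{sut}=-r^1_{su}F_{ut}-r^2_{su}G_{ut},
\]
where the last term is absent if $N=2$. By Proposition~\ref{prop:sums} this is at most $KM|\pi|^\eta w(s,t)^\mu$ in absolute value. Lemma~\ref{lem:sewing} yields the same bound for $\sum_{[s,t]}\Theta_k-\Theta_{st}$.

(ii) Apply (i) with
\[
M=\|y\|_\bx,\qquad w(s,t)=t-s+\sum_{j<N}\big\|r^j/M\big\|_{\frac p{N-j}\var;[s,t]}^{p/(N-j)},
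\]
for which $w(0,1)\le4$, and bound $F_{0\tau}$ and $G_{0\tau}$ by Proposition~\ref{prop:sums}.

(iii) Keep these $M$ and $w$. Let $g=\tr y^x$ and $g'_s(v)=\sum_iy^{xx}_s(v\otimes e_i\otimes e_i)$, so that $g'=0$ if $N=2$. For $s<t$ in $\pi'$, set $Z_{st}=g_s(R_t-R_s)+g'_sL_{st}$. By \eqref{eq:chen},
\[
\delta Z_{sut}=-(\tr r^1_{su})(R_t-R_u)-\delta g'_{su}L_{ut}.
\]
Inside a cell of $\pi$ this is bounded by $KM|\pi|^\theta w(s,t)^{1+\theta}$. Since $L$ vanishes on the cells of $\pi'$, Lemma~\ref{lem:sewing} applied in each cell of $\pi$ gives
\[
\Big|\ci^{\pi'}-\ci^\pi-\sum_kg'_{t_k}\Lambda_k\Big|\le KM|\pi|^\theta .
\]
For $Z'_{st}=g'_s\Lambda_{st}$ we have $|\delta Z'_{sut}|=|\delta g'_{su}\Lambda_{ut}|\le KM|\pi|^\theta w(s,t)^{1+\theta}$ and $|Z'_{0\tau}|\le KM|\pi|^\theta$. One more use of Lemma~\ref{lem:sewing} bounds $\sum_kg'_{t_k}\Lambda_k$ by $KM|\pi|^\theta$.
\end{proof}

\section{Correction terms in the case $2<p<4$}

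Fix $\tau\in(0,T]$. For a partition $\pi$ of $[0,\tau]$ we denote the sum in \eqref{eq:trace-intro} by
\[
\ct^\pi=\sum_k\sum_{i=1}^d\big\langle \bd^iy^i_{t_k}-y^{x;ii}_{t_k}\1_{[0,t_k]},\,\1_{I_k}\big\rangle_\ch ,
\]
where derivatives are understood as in Section~\ref{sec:malliavin}.

\begin{theorem}\label{thm}
Let $x$ satisfy Hypothesis~\ref{hyp}, let $p\in(2\rho,4)$ and $N=\lfloor p\rfloor$, and let $y$ be controlled by $x$ in the sense of Definition~\ref{def:controlled}. Then the limits
\[
y\1_{[0,\tau]}:=\lim_{|\pi|\to0}y^\pi\in\ch^d,\qquad
\int_0^\tau\tr y^x_r\,\dd R_r:=\lim_{|\pi|\to0}\sum_k\tr y^x_{t_k}\,\delta R_k
\]
exist in probability. In each of the following cases $\ct_\tau(y)=\lim_{|\pi|\to0}\ct^\pi$ exists, and
\begin{equation}\label{eq:formula}
\int_0^\tau y_r\,\dd\bx_r=\sko\big(y\1_{[0,\tau]}\big)+\frac12\int_0^\tau\tr y^x_r\,\dd R_r+\ct_\tau(y).
\end{equation}
\begin{enumerate}[label=\textit{(\roman*)}]
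\item Suppose that $\E\|y\|_\bx^q<\infty$ for some $q>2$. Then $y\1_{[0,\tau]}\in L^2(\Omega;\ch^d)$, the sums $\ct^\pi$ converge in $\D^{-1,2}$, and \eqref{eq:formula} holds in $\D^{-1,2}$. Furthermore, $y\1_{[0,\tau]}\in\Dom\sko$ if and only if $\ct_\tau(y)\in L^2(\Omega)$, and in that case \eqref{eq:formula} holds almost surely.

\item Suppose, in addition to the assumption of (i), that $\sup_t\|y_t\|_{m,2}<\infty$ for an integer $m\ge\frac{N+1}{N+1-p}$. Then $y\1_{[0,\tau]}\in\D^{1,2}(\ch^d)$, the sums $\ct^\pi$ converge in $L^2(\Omega)$, and \eqref{eq:formula} holds almost surely.

\item Suppose, with no moment assumption on $\|y\|_\bx$, that $t\mapsto y_t$ has finite $\ga$-variation in $\D^{1,2}(\R^d)$, where $1/\ga+1/\rho>1$. Then $y\1_{[0,\tau]}\in\D^{1,2}(\ch^d)$, the sums $\ct^\pi$ converge in probability, and \eqref{eq:formula} holds almost surely.
\end{enumerate}
\end{theorem}

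When $\ch$ embeds continuously in $L^2([0,T])$, as it does for fractional Brownian motion with $H\le1/2$, the limit of $y^\pi$ is of course the function $y\1_{[0,\tau]}$ itself.

\begin{proof}
The convergence of $y^\pi$ in probability is part of Lemma~\ref{lem:H} below. That of $\ci^\pi$ follows from Proposition~\ref{prop:weighted}(iii), by comparing two partitions with their common refinement.

By \eqref{eq:ibp}, and by expanding $R_{t_{k+1}}=\|\1_{[0,t_k]}+\1_{I_k}\|_\ch^2$, we have
\[
\sum_ky_{t_k}\bx^1_k=\sko(y^\pi)+\sum_{k,i}\langle\bd^iy^i_{t_k},\1_{I_k}\rangle_\ch,\qquad
R(I_k\times I_k)=\delta R_k-2\langle\1_{[0,t_k]},\1_{I_k}\rangle_\ch .
\]
Substituting in \eqref{eq:def-E}, we obtain the exact identity
\begin{equation}\label{eq:discrete}
\ct^\pi=\int_0^\tau y\,\dd\bx-\sko(y^\pi)-\frac12\ci^\pi-\ce^\pi_{0\tau}(y).
\end{equation}
It holds in $\D^{-1,2}$ in case (i), and almost surely in cases (ii) and (iii).

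In case (i), H\"older's inequality shows that $K\|y\|_\bx$ is bounded in $L^2(\Omega)$. By Proposition~\ref{prop:weighted}, $\ce^\pi_{0\tau}(y)\to0$ and $\ci^\pi$ converges in $L^2(\Omega)$. The choice $\pi=\{0,\tau\}$ shows that the rough integral belongs to $L^2(\Omega)$. By Lemma~\ref{lem:H}, $y^\pi$ converges in $L^2(\Omega;\ch^d)$, so that $\sko(y^\pi)\to\sko(y\1_{[0,\tau]})$ in $\D^{-1,2}$. Letting $|\pi|\to0$ in \eqref{eq:discrete} gives \eqref{eq:formula}. It also shows that $\sko(y\1_{[0,\tau]})+\ct_\tau(y)\in L^2(\Omega)$, which proves the stated equivalence.

In cases (ii) and (iii), Lemma~\ref{lem:D12} below shows that $y^\pi$ converges in $\D^{1,2}(\ch^d)$. Hence $\sko(y^\pi)\to\sko(y\1_{[0,\tau]})$ in $L^2(\Omega)$. The last two terms of \eqref{eq:discrete} converge in $L^2(\Omega)$ in case (ii), and in probability in case (iii). This gives the conclusion.
\end{proof}

It remains to prove the two lemmas on $y^\pi$. Let $\hat x$ be an independent copy of $x$, and let $\hat\E$ denote expectation with respect to $\hat x$ alone. The process $z=(x,\hat x)$ satisfies Hypothesis~\ref{hyp} in dimension $2d$, and its lift $\mathbf z$ extends $\bx$. Let $P,\hat P:\R^{2d}\to\R^d$ be the two projections. Given $y$ controlled by $x$, set
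\[
\hat y=y\circ\hat P,\qquad \hat y^z=y^x\circ(P\otimes\hat P),\qquad \hat y^{zz}=y^{xx}\circ(P\otimes P\otimes\hat P).
\]
The remainders of $\hat y$ are those of $y$ composed with projections. Thus $\hat y$ is controlled by $z$, with the same norm as $y$. Moreover $\tr\hat y^z=0$. We write $\int y\,\dd\hat\bx$ for $\int\hat y\,\dd\mathbf z$.

\begin{lemma}\label{lem:H}
For a controlled process $y$ and partitions $\pi,\pi'$ of $[0,\tau]$,
\[
\|y^\pi-y^{\pi'}\|_{\ch^d}\le K\|y\|_\bx\,(|\pi|\vee|\pi'|)^\theta .
\]
Consequently $y^\pi$ converges in probability, and its limit satisfies $\hat x(y\1_{[0,\tau]})=\int_0^\tau y\,\dd\hat\bx$, where the Wiener integral is taken conditionally on $x$.
\end{lemma}

\begin{proof}
Since $\tr\hat y^z=0$, we have $\ce^\pi_{0\tau}(\hat y)=\int_0^\tau y\,\dd\hat\bx-\hat x(y^\pi)$. Therefore
\[
\|y^\pi-y^{\pi'}\|^2_{\ch^d}=\hat\E\big|\hat x(y^\pi)-\hat x(y^{\pi'})\big|^2
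=\hat\E\big|\ce^{\pi'}_{0\tau}(\hat y)-\ce^{\pi}_{0\tau}(\hat y)\big|^2 .
\]
Apply Proposition~\ref{prop:weighted}(ii) to $z$. The norm $\|y\|_\bx$ does not depend on $\hat x$, and $(\hat\E K^2)^{1/2}$ has uniformly bounded moments. This proves the inequality. The last claim follows by letting $|\pi|\to0$ in the first identity of the proof.
\end{proof}

\begin{lemma}\label{lem:D12}
In cases (ii) and (iii) of Theorem~\ref{thm}, $y^\pi\to y\1_{[0,\tau]}$ in $\D^{1,2}(\ch^d)$.
\end{lemma}

\begin{proof}
We identify $\D^{m,2}(\ch^d)$ with the Hilbert tensor product $\D^{m,2}(\R^d)\otimes\ch$.

\smallskip
\noindent\textit{Case (ii).} Let $J_1,\dots,J_\nu$ be disjoint intervals and $a_j\in\D^{m,2}(\R^d)$. H\"older's inequality gives
\begin{equation}\label{eq:crude}
\Big\|\sum_ja_j\1_{J_j}\Big\|_{m,2}^2=\sum_{i,j}\langle a_i,a_j\rangle_{m,2}\,R(J_i\times J_j)\le C\nu^{2-2/\rho}\max_j\|a_j\|_{m,2}^2 .
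\end{equation}
Let $\pi_n=\pi\cup\{j\tau2^{-n}:0\le j\le2^n\}$, so that $\pi_0=\pi$, and put $u_n=y^{\pi_{n+1}}-y^{\pi_n}$. The step function $u_n$ vanishes on every cell of $\pi_{n+1}$ whose left endpoint belongs to $\pi_n$. It is thus supported by at most $2^n$ cells, however many points $\pi$ has. By \eqref{eq:crude} and Lemma~\ref{lem:H},
\[
\|u_n\|_{m,2}\le C2^{n(1-1/\rho)},\qquad \|u_n\|_{0,2}\le C(|\pi|\wedge2^{-n})^\theta .
\]
Since $y\1_{[0,\tau]}-y^\pi=\sum_nu_n$ in $L^2(\Omega;\ch^d)$, inequality \eqref{eq:interpolation} yields
\[
\|y\1_{[0,\tau]}-y^\pi\|_{1,2}\le C\sum_{n\ge0}\Big[(|\pi|\wedge2^{-n})^{\theta(m-1)}\,2^{n(1-1/\rho)}\Big]^{1/m}.
\]
The condition on $m$ reads $\theta(m-1)\ge\frac12$, and $\frac12>1-\frac1\rho$. The series is therefore dominated by a geometric series which does not depend on $\pi$, and it tends to $0$ with $|\pi|$.

\smallskip
\noindent\textit{Case (iii).} We may assume that $\ga>1$, and that $1/\ga+1/\rho>1$ is preserved in Remark~\ref{rmk:clock}. Let $\pi\subset\pi'$. Then $\|y^{\pi'}-y^\pi\|_{1,2}^2$ is the sum over $k,l$ of the Riemann sums against $R$, along $\pi'\times\pi'$, of the functions
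\[
f_{kl}(u,v)=\langle y_u-y_{t_k},\,y_v-y_{t_l}\rangle_{1,2},\qquad(u,v)\in I_k\times I_l.
\]
We have $[f_{kl}]_{\ga;I_k\times I_l}\le c_kc_l$, where $c_k$ is the $\ga$-variation of $y$ over $I_k$ in $\D^{1,2}(\R^d)$. Let $\ga'=\ga/(\ga-1)>\rho$. Theorem~\ref{thm:young}, H\"older's inequality and \eqref{eq:sum-V} give
\[
\|y^{\pi'}-y^\pi\|_{1,2}^2\le C\sum_{k,l}c_kc_lV_\rho(R;I_k\times I_l)\le C\Big(\sum_kc_k^\ga\Big)^{2/\ga}|\pi|^{\frac1\rho-\frac1{\ga'}}.
\]
Hence $y^\pi$ is Cauchy in $\D^{1,2}(\ch^d)$.
\end{proof}

The next proposition shows where Theorem~\ref{thm} stops being true. Recall that the covariance of fractional Brownian motion with $H\le1/2$ has finite 2d $\rho$-variation for $\rho=1/(2H)$, see \cite{fv11}. In dimension one the rough path $\bx^j_{st}=(\delta x_{st})^j/j!$ exists for every $H$. Part (i) is an elementary counterpart of the result of Cheridito and Nualart \cite{CN} that $x\notin\ch$ when $H\le1/4$.

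\begin{proposition}\label{prop:sharp}
Let $x$ be a real fractional Brownian motion on $[0,1]$, let $\tau=1$, and let $\pi_n$ be the uniform partition with $2^n$ cells.
\begin{enumerate}[label=\textit{(\roman*)}]
\item If $H\le1/4$ and $y=x$, then $y^{\pi_n}$ does not converge in $L^2(\Omega;\ch)$.
\item If $H<1/4$, there is a random variable $\zeta$ in the second chaos such that, for $y=\zeta x$ and $y^x=\zeta$, the expectations $\E[\ct^{\pi_n}]$ are unbounded.
\item If $H=1/2$, there is a controlled process $y\in\D^{1,2}(\ch)$, with $\|y\|_\bx$ bounded and $y_t\in\D^{1,2}$ for every $t$, such that $\ct^{\pi_n}$ does not converge in probability.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) Let $I_k$ be the cells of $\pi_{n+1}$. Then $y^{\pi_{n+1}}-y^{\pi_n}=\sum_k\bx^1_{2k}\1_{I_{2k+1}}$. By stationarity of the increments, its squared norm is $\sum_{k,l}R(I_{2k}\times I_{2l})^2\ge2^n2^{-4H(n+1)}\ge\frac12$.

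(ii) Here $\ct^\pi=\langle\bd\zeta,x^\pi\rangle_\ch$, where $x^\pi$ is the step approximation of $x$. Thus $\E[\ct^\pi]=\E[\zeta\,\sko(x^\pi)]$. We have $\sko(x^\pi)=\frac12(x_1^2-1)-F_{01}$, and for $\pi=\pi_n$,
\[
\|F_{01}\|_2^2=\frac12\sum_{k,l}R(I_k\times I_l)^2\ge\frac12\,2^{n(1-4H)}\longrightarrow\infty.
\]
The uniform boundedness principle in the second chaos provides $\zeta$.

(iii) Let $\phi_j$ be the tent function of height $1$, center $2^{-j}$ and half-width $2^{-8j}$. Set
\[
y_t=\sum_{j\ge1}2^{-j}\phi_j(t)\sin(16^jx_1),\qquad y^x=0,\qquad y^{xx}=0.
\]
The path $y$ is continuous with total variation at most $2$. The supports of the $\phi_j$ are disjoint and $\sum_j8^{2j}2^{-8j}<\infty$, so that $y\in\D^{1,2}(L^2([0,1]))$. A direct computation gives
\[
\ct^{\pi_n}=\sum_{j\le n}8^j\max(2^{-n},2^{-8j})\cos(16^jx_1).
\]
Hence $|\ct^{\pi_n}|\ge4^n\big(|\cos(16^nx_1)|-\frac17\big)-1$, and $\bp(|\cos(16^nx_1)|\ge\frac12)\to\frac23$.
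\end{proof}

\begin{remark}[A comparison with \cite{ST}]
The assumptions of \cite[Theorem 3.1]{ST} imply those of Theorem~\ref{thm}(iii). Indeed, there $1/p+1/\rho>1$, and $\|y\|_{p\var}$, $\|\bd_0y\|_{p\var}$ and $V_p(\bd y;[0,T]^2)$ are square integrable. Choose $\ga>p$ with $1/\ga+1/\rho>1$. Theorem~\ref{thm:young} gives
\[
\|\bd y_t-\bd y_s\|_\ch\le C\big(|\bd_0y_t-\bd_0y_s|+V_\ga(\bd y;[0,T]\times[s,t])\big).
\]
By \eqref{eq:fv11} and Minkowski's inequality (note that $\ga\ge2$), $y$ has finite $\ga$-variation in $\D^{1,2}$. Thus for $\rho<3/2$ one needs neither \eqref{eq:extra}, nor a second order expansion of $y$, nor a bound on the 2d variation of $\bd y$.

To recognize \eqref{eq:ST}, consider the kernel
\[
\Gamma(r_1,r_2)=\sum_i\big(\bd^i_{r_1}y^i_{r_2}-y^{x;ii}_{r_2}\1_{\{r_1\le r_2\}}\big).
\]
Suppose that it is continuous and $[\Gamma]_{\ga;[0,T]^2}<\infty$. Then $\ct^\pi$ is the limit, as $|\pi'|\to0$, of the Riemann sums of $\Gamma$ against $R$ along $\pi'\times\pi$. Therefore $\ct_\tau(y)$ is the Young integral $\int_{[0,T]\times[0,\tau]}\Gamma\,\dd R$. If $\bd_{r_1}y_{r_2}=0$ for $r_1>r_2$, this is the last term of \eqref{eq:ST}. For anticipating integrands the region $r_1>r_2$ contributes as well.
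\end{remark}

\section{Correction terms for rough differential equations}

Let $\si:\R^{d'}\to\R^{d'\times d}$ be smooth and bounded together with all its derivatives. Let $Y$ solve
\[
\dd Y_t=\si(Y_t)\,\dd\bx_t
\]
from a deterministic initial point, and let $J_t$ be the Jacobian of $Y_0\mapsto Y_t$. Let $f:\R^{d'}\to\R^d$ be smooth, with all derivatives of polynomial growth. We set
\[
y_t=f(Y_t),\qquad A_t=\nabla f(Y_t)J_t,\qquad B_t=J_t^{-1}\si(Y_t).
\]
Throughout this section we choose $p\in(2\rho,4)$ larger than $3$, so that $N=3$.

\begin{theorem}\label{thm:rde}
Let $x$ satisfy Hypothesis~\ref{hyp}. For every $\tau\in(0,T]$ we have $f(Y)\1_{[0,\tau]}\in\D^{1,2}(\ch^d)$, and almost surely
\begin{multline*}
\int_0^\tau f(Y_r)\,\dd\bx_r=\int_0^\tau f(Y_r)\,\ddi x_r+\frac12\int_0^\tau\tr\big[\nabla f(Y_r)\si(Y_r)\big]\,\dd R_r\\
+\int_{0<r_1<r_2<\tau}\tr\Big[\nabla f(Y_{r_2})\big(J_{r_2}J_{r_1}^{-1}\si(Y_{r_1})-\si(Y_{r_2})\big)\Big]\,\dd R(r_1,r_2).
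\end{multline*}
The two correction terms are the limits in $L^2(\Omega)$, as $|\pi|\to0$, of $\ci^\pi$ and of the double Riemann sums
\[
S^\pi=\sum_{l<k}\tr\big[A_{t_k}(B_{t_l}-B_{t_k})\big]\,R(I_l\times I_k).
\]
\end{theorem}

The proof occupies the next three subsections. We denote by $\bar x$ the linear interpolation of $x$ along a dyadic partition, and by $\bar Y,\bar J$ the corresponding solution and Jacobian. All bounds are uniform in this partition.

\subsection{Integrability of the Jacobian}

For a rough path $\bx$, consider the control
\[
\varpi(s,t)=\sum_{j=1}^3\|\bx^j\|_{\frac pj\var;[s,t]}^{p/j}.
\]
Let $\cn(\bx)$ be the largest number of intervals with disjoint interiors on each of which $\varpi>1$. This is a variant of the counting function of Cass, Litterer and Lyons \cite{CLL}. Their tail estimate, and its uniform version in \cite{FR}, assume complementary Young regularity. The following one does not.

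\begin{theorem}\label{thm:tail}
Under Hypothesis~\ref{hyp}, for all $\lambda>0$,
\[
\bp(\cn(\bx)>\lambda)+\bp(\cn(\bar\bx)>\lambda)\le C\exp\big(-\lambda^{4/p}/C\big).
\]
Consequently $\sup_t\big(|J_t|+|J_t^{-1}|+|\bar J_t|+|\bar J_t^{-1}|\big)\le K$.
\end{theorem}

\begin{proof}
\textbf{Step 1:} A set of probability $1/2$. Write $\bar x=\Phi\xi$, where $\xi$ is a finite-dimensional standard Gaussian vector in the first chaos of $x$, and $\Phi$ is a linear map with values in piecewise linear paths. Let $\hat\xi$ be an independent copy of $\xi$. For a deterministic vector $v$ we have
\begin{equation}\label{eq:shift}
\Phi v=\hat\E\big[(v\cdot\hat\xi)\,\Phi\hat\xi\big].
\end{equation}
Thus $\Phi v$ is the linear interpolation of a Cameron--Martin path, and $\|\Phi v\|_{\rho\var}\le C|v|$ by \eqref{eq:CM}. Let $\bar{\mathbf z}$ be the lift of $(\Phi\xi,\Phi\hat\xi)$, and put $M(\xi)=(\hat\E\|\bar{\mathbf z}\|_{1/p}^6)^{1/6}$. By Proposition~\ref{prop:lift} in dimension $2d$, there is a constant $M_0$, independent of the partition, with $\bp(M(\xi)\le M_0)\ge\frac12$.

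\smallskip
\noindent\textbf{Step 2:} Shifted paths. Fix a point $\xi$ with $M(\xi)\le M_0$, a number $r\ge1$ and a vector $v$ with $|v|\le r$. Put $a=\Phi\xi$ and $g=\Phi v$, and consider the control
\[
w(s,t)=r^{p/2}(t-s)+\|g\|^\rho_{\rho\var;[s,t]}.
\]
The iterated integral of order $j\le3$ of $a+g$ is a sum of iterated integrals $[\mathsf u]$, indexed by the words $\mathsf u$ of length $j$ in the letters $a$ and $g$. We claim that
\begin{equation}\label{eq:words}
|[\mathsf u]_{st}|\le Cw(s,t)^{j/p}\qquad\text{whenever } w(s,t)\le1 .
\end{equation}
There are four cases.
\begin{enumerate}[label=(\arabic*)]
\item If $\mathsf u$ contains no $g$, then $|[\mathsf u]_{st}|\le M_0^j(t-s)^{j/p}$.

\item If $\mathsf u$ contains no $a$, then Young's inequality applies because $\rho<2$. It gives $|[\mathsf u]_{st}|\le Cw(s,t)^{j/\rho}\le Cw(s,t)^{2j/p}$.

\item If $j\ge2$ and $\mathsf u$ contains exactly one $g$, then $[\mathsf u]$ is linear in $g$. By \eqref{eq:shift}, $[\mathsf u]_{st}$ is the $\hat\E$-expectation of $v\cdot\hat\xi$ times a block of $\bar{\mathbf z}^j_{st}$. The Cauchy--Schwarz inequality gives $|[\mathsf u]_{st}|\le rM_0^j(t-s)^{j/p}$. Since $r\le r^{j/2}$, this implies \eqref{eq:words}.

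\item The remaining words are $agg$, $gag$ and $gga$. By Chen's relation, $\delta[\mathsf u]$ is a sum of two products. Each is the product of $[a]$ with $[gg]$, or of $[g]$ with $[ag]$ or $[ga]$. The three previous cases give $|\delta[\mathsf u]_{sut}|\le Cw(s,t)^{4/p}$. As $4/p>1$, Lemma~\ref{lem:sewing} applies. The sums of $[\mathsf u]$ over finer and finer partitions tend to $0$, because $a$ and $g$ are Lipschitz. Hence $|[\mathsf u]_{st}|\le Cw(s,t)^{4/p}$.
\end{enumerate}
This proves \eqref{eq:words}. By superadditivity there is $C_0\ge1$ such that the lift of $a+g$ satisfies $\varpi(s,t)\le C_0w(s,t)$ whenever $w(s,t)\le1$. Thus $\varpi(s,t)>1$ forces $w(s,t)>1/C_0$. For this lift we conclude that
\[
\cn\le C_0\,w(0,1)\le C_0(r^{p/2}+Cr^\rho)\le C_1r^{p/2}.
\]

\noindent\textbf{Step 3:} Conclusion. We now argue as in \cite{CLL}. By the Gaussian isoperimetric inequality \cite{Bo}, the $r$-neighborhood of a set of probability at least $\frac12$ has probability at least $1-e^{-r^2/2}$. Therefore $\bp(\cn(\bar\bx)>C_1r^{p/2})\le e^{-r^2/2}$ for $r\ge1$. The function $\cn$ is lower semicontinuous in $p$-variation, so the same bound holds for $\bx$ by Proposition~\ref{prop:lift}.

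Finally, $[0,1]$ can be cut into at most $\cn+1$ intervals on which $\varpi\le2$. Over such an interval, the derivative of the flow and its inverse are bounded by a constant, uniformly in the starting point \cite[Proposition 11.11]{FV-bk}. The flow property gives $|J_t|+|J_t^{-1}|\le e^{C(\cn(\bx)+1)}$, and similarly for $\bar J$. These bounds have moments of all orders because $4/p>1$.
\end{proof}

\subsection{Malliavin differentiability}

We call a controlled process \emph{tame} if
\[
\sup_t\big(|y_t|+|y^x_t|+|y^{xx}_t|\big)\le K,\qquad |r^j_{st}|\le K(t-s)^{(3-j)/p},\quad j=0,1,2 .
\]
We use this term componentwise for matrix-valued processes, and also for processes controlled by $\bar x$ or by $(\bar x,\hat{\bar x})$, where $\hat{\bar x}$ is the linear interpolation of $\hat x$. Products, rough integrals, and compositions with smooth functions whose derivatives grow polynomially, all preserve tameness. Indeed, the standard bounds for these operations are polynomial in the norms of their arguments and of the rough path (see \cite{FH,Gu}, and \cite{BG} for geometric rough paths of any order).

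The processes $Y$, $J$ and $J^{-1}$ are tame, and so are $\bar Y$, $\bar J$ and $\bar J^{-1}$. To see this, consider first an interval $[s,t]$ with $\|\bx\|_{1/p}^p(t-s)\le1$. There the triple $(Y,JJ_s^{-1},J_sJ^{-1})$ solves a rough equation, and its matrix components are bounded by a constant. The Euler estimates of \cite[Chapter 10]{FV-bk} bound its remainders by $C(\|\bx\|_{1/p}(t-s)^{1/p})^{3-j}$. It remains to multiply by $J_s$ or $J_s^{-1}$ and to use Theorem~\ref{thm:tail}. On longer intervals, the bounds on the remainders follow from those on the suprema. In particular $y$, $A$ and $B$ are tame.

The next proof is Inahama's argument \cite{In}. Theorem~\ref{thm:tail} and Lemma~\ref{lem:H} take the place of complementary Young regularity.

\begin{proposition}\label{prop:malliavin}
For every $m$ we have $\sup_t\|f(Y_t)\|_{m,2}<\infty$. Moreover
\begin{equation}\label{eq:DY}
\bd^jf^i(Y_t)=\sum_{\alpha=1}^{d'}A_t^{i\alpha}\,\big(B^{\alpha j}\1_{[0,t]}\big)\quad\text{in }\ch .
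\end{equation}
\end{proposition}

\begin{proof}
Let $\bar Y^\ep$ solve the equation driven by $\bar x+\ep\hat{\bar x}$, and put $Z^n=\partial_\ep^n\bar Y^\ep|_{\ep=0}$. Variation of constants gives
\[
Z^n_t=\bar J_t\int_0^t\bar J_s^{-1}\big(P_n(s)\,\dd\bar x_s+Q_n(s)\,\dd\hat{\bar x}_s\big).
\]
Here $P_n$ and $Q_n$ are polynomials in $Z^1,\dots,Z^{n-1}$ whose coefficients are derivatives of $\si$ at $\bar Y$, with $P_1=0$ and $Q_1=\si(\bar Y)$. By induction each $Z^n$ is tame. Hence $|\partial_\ep^nf(\bar Y_t^\ep)|_{\ep=0}|\le K$ for all $t$.

Write $f(\bar Y_t)=\Psi(\xi)$, with $\xi$ as in the proof of Theorem~\ref{thm:tail} and $\Psi$ smooth. Then $\partial_\ep^nf(\bar Y^\ep_t)|_{\ep=0}=\nabla^n\Psi(\xi)(\hat\xi,\dots,\hat\xi)$. Its projection on the $n$-th chaos of $\hat\xi$ has $\hat\E$-second moment $n!\,|\nabla^n\Psi(\xi)|^2$, where the norm is the Hilbert--Schmidt norm. Thus $f(\bar Y_t)$ is bounded in $\D^{m,2}$, uniformly in $t$ and in the partition. By the continuity theorem for rough differential equations and our moment bounds, $f(\bar Y_t)\to f(Y_t)$ in $L^2(\Omega)$. The first claim follows by weak compactness.

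For the same reasons,
\[
\hat x\big(\bd f(\bar Y_t)\big)=\nabla f(\bar Y_t)\bar J_t\int_0^t\bar J_s^{-1}\si(\bar Y_s)\,\dd\hat{\bar x}_s\longrightarrow A_t\int_0^tB\,\dd\hat\bx
\]
in $L^2$ of the product space. By Lemma~\ref{lem:H}, applied to the rows of $B$, the limit equals $A_t\,\hat x(B\1_{[0,t]})$. Since $\hat x$ is an isometry and $\bd$ is closed, we obtain \eqref{eq:DY}.
\end{proof}

\subsection{Convergence of the double Riemann sums}

\begin{proof}[Proof of Theorem~\ref{thm:rde}]
The process $y=f(Y)$ is tame, with $y^{x;ii}=(AB)^{ii}$. By Proposition~\ref{prop:malliavin}, it satisfies the assumptions of Theorem~\ref{thm}(ii). It remains to prove that $\ct^\pi-S^\pi\to0$ in $L^2(\Omega)$. By \eqref{eq:DY}, this difference is a finite sum of terms
\[
\Delta^\pi=\sum_ka_{t_k}\big\langle(b-b^\pi)\1_{[0,t_k]},\1_{I_k}\big\rangle_\ch ,
\]
where $a=A^{i\alpha}$ and $b=B^{\alpha i}$ are real tame processes.

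Let $\beta=\hat x^1$. For $t\in\pi$ set
\[
U_t=\beta\big((b-b^\pi)\1_{[0,t]}\big),\qquad W_t=\sum_{[0,t]}a_{t_k}\,\delta\beta_k,
\]
so that $\Delta^\pi=\hat\E\sum_kU_{t_k}\delta W_k$. Consider the sums $F$ and $\tilde G$ associated with $z=(x,\hat x)$. Let $F^\beta$ and $\tilde G^\beta$ be the vectors formed by their components with indices $(j,d+1)$ and $(j,d+1,d+1)$ respectively, for $j\le d$. Then $\delta\tilde G^\beta_{sut}=F^\beta_{su}\,\delta\beta_{ut}$, and $\tilde G^\beta$ vanishes on cells.

By Lemma~\ref{lem:H}, $\delta U_{st}$ is the error $\ce^\pi_{st}$ of the rough integral of $b$ against $\beta$. Likewise $\delta W_{st}$ is the rough integral of $a$ against $\beta$ minus its error. Apply Propositions~\ref{prop:weighted}(i) and~\ref{prop:sums} with $w(s,t)=t-s$, taking $\eta=\theta$ for $U$ and $\eta=0$ for $W$. For $s<u<t$ in $\pi$ we get
\begin{gather*}
|\delta U_{su}|\le K|\pi|^\theta(t-s)^{\frac2p-\theta},\qquad
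|\delta U_{su}-b^x_sF^\beta_{su}|\le K|\pi|^\theta(t-s)^{\frac3p-\theta},\\
|\delta W_{ut}-a_s\,\delta\beta_{ut}|\le K(t-s)^{\frac2p}.
\end{gather*}
Now set $Z_{st}=U_s\,\delta W_{st}+a_sb^x_s\tilde G^\beta_{st}$. Then $Z_k=U_{t_k}\delta W_k$, and
\[
\delta Z_{sut}=-\delta U_{su}\big(\delta W_{ut}-a_s\delta\beta_{ut}\big)
-\big(\delta U_{su}-b^x_sF^\beta_{su}\big)a_s\delta\beta_{ut}
-\delta(ab^x)_{su}\,\tilde G^\beta_{ut}.
\]
Each term is bounded by $K|\pi|^\theta(t-s)^{4/p-\theta}$, and $4/p-\theta>1$. Since $U_0=0$, we also have $|Z_{0\tau}|\le K|\pi|^\theta$. Lemma~\ref{lem:sewing} gives $|\sum_kU_{t_k}\delta W_k|\le K|\pi|^\theta$. Hence $\|\Delta^\pi\|_2\le C|\pi|^\theta$, which completes the proof.
\end{proof}

\begin{remark}[A comparison with \cite{CL,CL2}]\label{rmk:CYR}
For $d'=d$ and $f(Y)=Y$, Theorem~\ref{thm:rde} gives the formula of \cite{CL} for every $\rho<2$, with smooth coefficients. The following processes satisfy Hypothesis~\ref{hyp} but fall outside the scope of \cite{CL,CL2,CLL,In}. Let $\rho\in[\frac32,2)$. Let $g$ be a continuous function with $g_0=0$, of finite $\rho$-variation and of infinite $q$-variation for every $q<\rho$. Take $x^i=b^i+\xi^ig$, where the $b^i$ are fractional Brownian motions with $H=1/(2\rho)$ and the $\xi^i$ are standard normal variables, all independent. The Cameron--Martin space of $x^i$ contains $g$, and the paths of $x$ have infinite $p$-variation for $p<2\rho$. Any admissible exponents thus satisfy $\frac1p+\frac1q\le\frac3{2\rho}\le1$, so complementary Young regularity fails.
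\end{remark}

\begin{thebibliography}{99}

\bibitem{BG} H. Boedihardjo, X. Geng: Lipschitz-stability of controlled rough paths and rough differential equations. {\it Osaka J. Math.} {\bf 59} (2022).

\bibitem{Bo} C. Borell: The Brunn--Minkowski inequality in Gauss space. {\it Invent. Math.} {\bf 30} (1975), 207--216.

\bibitem{CL} T. Cass, N. Lim: A Stratonovich--Skorohod integral formula for Gaussian rough paths. {\it Ann. Probab.} {\bf 47} (2019), 1--60.

\bibitem{CL2} T. Cass, N. Lim: A Stratonovich--Skorohod integral formula for Volterra Gaussian rough paths. arXiv:1806.02219.

\bibitem{CLL} T. Cass, C. Litterer, T. Lyons: Integrability and tail estimates for Gaussian rough differential equations. {\it Ann. Probab.} {\bf 41} (2013), 3026--3050.

\bibitem{CN} P. Cheridito, D. Nualart: Stochastic integral of divergence type with respect to fractional Brownian motion with Hurst parameter $H\in(0,\frac12)$. {\it Ann. Inst. H. Poincar\'e Probab. Statist.} {\bf 41} (2005), 1049--1081.

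\bibitem{FH} P. Friz, M. Hairer: {\it A course on rough paths}. Second edition, Springer (2020).

\bibitem{FR} P. Friz, S. Riedel: Integrability of (non-)linear rough differential equations and integrals. {\it Stoch. Anal. Appl.} {\bf 31} (2013), 336--358.

\bibitem{fv10} P. Friz, N. Victoir: Differential equations driven by Gaussian signals. {\it Ann. Inst. H. Poincar\'e Probab. Statist.} {\bf 46} (2010), 369--413.

\bibitem{FV-bk} P. Friz, N. Victoir: {\it Multidimensional stochastic processes as rough paths}. Cambridge University Press (2010).

\bibitem{fv11} P. Friz, N. Victoir: A note on higher dimensional $p$-variation. {\it Electron. J. Probab.} {\bf 16} (2011), 1880--1899.

\bibitem{Gu} M. Gubinelli: Controlling rough paths. {\it J. Funct. Anal.} {\bf 216} (2004), 86--140.

\bibitem{HJT} Y. Hu, M. Jolis, S. Tindel: On Stratonovich and Skorohod stochastic calculus for Gaussian processes. {\it Ann. Probab.} {\bf 41} (2013), 1656--1693.

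\bibitem{In} Y. Inahama: Malliavin differentiability of solutions of rough differential equations. {\it J. Funct. Anal.} {\bf 267} (2014), 1566--1584.

\bibitem{Liu} Y. Liu: Riemann--Skorohod and Stratonovich integrals for Gaussian processes. arXiv:2502.06983.

\bibitem{LST} Y. Liu, Z. Selk, S. Tindel: Convergence of trapezoid rule to rough integrals. arXiv:2005.06500.

\bibitem{LT} Y. Liu, S. Tindel: First-order Euler scheme for SDEs driven by fractional Brownian motions: the rough case. {\it Ann. Appl. Probab.} {\bf 29} (2019), 758--826.

\bibitem{Nu06} D. Nualart: {\it The Malliavin calculus and related topics}. Second edition, Springer (2006).

\bibitem{OR} A. Ohashi, F. Russo: Rough paths and symmetric-Stratonovich integrals driven by singular covariance Gaussian processes. arXiv:2206.06865.

\bibitem{ST} J. Song, S. Tindel: Skorohod and Stratonovich integrals for controlled processes. arXiv:2102.02693.

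\bibitem{Tow02} N. Towghi: Multidimensional extension of L.~C.~Young's inequality. {\it J. Inequal. Pure Appl. Math.} {\bf 3} (2002), Article 22.

\end{thebibliography}

\end{document}
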